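# Two convex minorants: a short proof of Cepedello Boiso's regularization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cepedello Boiso gave an explicit formula that approximates functions on superreflexive Banach spaces by smooth differences of convex functions, preserving infima and minimizers. We prove his theorem by testing the convex envelope in the formula against two convex minorants. One gives every convergence statement and the other gives every smoothness statement. No convex combinations and no localization of the envelope are needed. We also correct a Hölder exponent in the original statement.

## 1. The theorem

Let $X\ne\{0\}$ be a real Banach space and let $p>1$. Put
$$
c(x)=2^{p-1}\|x\|^p,\qquad K(x,y)=c(x)+c(y)-\|x+y\|^p .
$$
Then $K(x,x)=0$, and $K\ge0$ by convexity of $\|\cdot\|^p$. For a proper function $f:X\to\mathbb R\cup\{+\infty\}$ and $n\ge1$, define
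$$
g_n(z)=nc(z)+\inf_{y\in X}\{f(y)+nK(z,y)\},\qquad
G_n=\operatorname{co}g_n,\qquad f_n=G_n-nc .
$$
Here $\operatorname{co}g$ is the greatest lower semicontinuous (l.s.c.) convex minorant of $g$. The function $f_n$ is denoted $\Delta_n^pf$ in [C2].

We recall the terminology, writing $u,v,u_j,v_j$ for unit vectors.

- The norm is *locally uniformly convex* if $\|u+v_j\|\to2$ implies $v_j\to u$.
- It is *uniformly convex* if $\|u_j+v_j\|\to2$ implies $u_j-v_j\to0$. Its modulus of convexity has *power type $p$* if $2-\|u+v\|\ge\gamma\|u-v\|^p$ for some constant $\gamma\in(0,1]$.
- It is *uniformly smooth* if its modulus of smoothness
$$\rho(t)=\sup\{\tfrac12(\|u+h\|+\|u-h\|)-1:\ \|u\|=1,\ \|h\|\le t\}$$
is $o(t)$ as $t\to0$. This modulus has *power type $1+\alpha$*, where $0<\alpha\le1$, if $\rho(t)=O(t^{1+\alpha})$.

The class $C^{1,\alpha}$ consists of the functions whose Fréchet derivative is $\alpha$-Hölder on $X$. In $C_B^{1,\alpha}$ the derivative is $\alpha$-Hölder on bounded sets, and in $C_B^{1,u}$ it is uniformly continuous on bounded sets.

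**Theorem** (Cepedello Boiso [C2, Theorem 1]). *Suppose the norm is locally uniformly convex and uniformly smooth. Let $f$ be proper, l.s.c. and bounded below. Then each $f_n$ is a difference of two continuous convex functions, and the following hold.*

**(i)** *$\inf f\le f_n\le f$, and $f_n$ and $f$ have the same minimizers.*

**(ii)** *$f_n\in C_B^{1,u}$. If the modulus of smoothness has power type $1+\alpha$, then $f_n\in C_B^{1,\alpha}$ when $p\ge1+\alpha$, and $f_n\in C^{1,p-1}$ when $p\le1+\alpha$. In particular, $f_n\in C^{1,\alpha}$ when $p=1+\alpha$.*

**(iii)** *$f_n\to f$ pointwise. If $f$ is real-valued and continuous, the convergence is uniform on compact sets.*

**(iv)** *If the norm is uniformly convex and $f$ is uniformly continuous on bounded sets, then $f_n\to f$ uniformly on bounded sets.*

**(v)** *If the modulus of convexity has power type $p\ge2$ and $f$ is uniformly continuous on $X$, not necessarily bounded below, then $f_n\to f$ uniformly on $X$.*

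**A correction.** The arXiv version of [C2], whose numbering we follow, asserts $f_n\in C_B^{1,\alpha}$ without requiring $p\ge1+\alpha$. That is false for $p<1+\alpha$. Take $f(0)=0$ and $f=+\infty$ elsewhere. Then $g_n=n(2^p-1)\|\cdot\|^p$ is convex, so
$$f_n=n(2^{p-1}-1)\|\cdot\|^p .$$
Even on $X=\mathbb R$, the derivative of this function is not Hölder near $0$ with any exponent above $p-1$. So (ii) gives the best possible exponent in that range, and gives it on all of $X$. All other assertions are those of [C2].

### Previous work

The theorem is a Banach space counterpart of the Hilbert space regularization of Lasry and Lions [LL]; see also Strömberg [S]. The kernel $K$ comes from [C1]. The only proof of the full theorem that I know is the original one.

Smoothness of convex envelopes in finite dimensions is treated in [GR], [KK] and [FZ]. In Banach spaces, a short argument shows that a bound on second differences passes to the convex envelope if the bound is *independent of the base point* ([C2, Theorem 7(i)], [ALM, Theorem 2.3]). This does not give the assertions on bounded sets in (ii), because the envelope is not a local operation.

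Johanis [J] has a simple proof that Lipschitz functions on superreflexive spaces admit $C^{1,\alpha}$ approximations with the same Lipschitz constant. It uses an insertion theorem and concerns different approximants, so it does not prove the theorem above.

### What is new

1. **Localization is eliminated.** To get smoothness on bounded sets, [C2] shows that the envelope can be computed from convex combinations with uniformly bounded vertices. This uses a family of hyperplanes and a procedure for replacing vertices (Claim 7.1 and Fact 7.2 there). We instead bound the second differences of $g_n$ *in terms of $g_n$ itself*. Such a bound holds on all of $X$ and passes to the envelope by maximality. Lemma 1(b) below thus replaces both parts of Theorem 7 of [C2] in the proof.

2. **One estimate gives (i), (iii) and (iv).** Proposition 6 of [C2] bounds sets of approximate minimizers and proves uniform continuity of the inf-convolutions on bounded sets. It then treats minimizers and each mode of convergence separately, and finally passes to iterated inf-convolutions. We read (i), (iii) and (iv) from the single estimate (3). Part (v) is a direct computation.

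Lemma 1(a) is the inequality of [C2, Proposition 8(i)], proved here with one explicit minorant. Lemmas 2–4 are versions of standard facts about norms and convex functions, several of which [C2] quotes from the literature. We prove them all. Beyond calculus we use only two facts: a real-valued convex function that is locally bounded above is continuous, and a continuous convex function has a subgradient at every point.

## 2. The two minorants

Write $D_hF(x)=F(x+h)+F(x-h)-2F(x)$.

**Lemma 1.** *Let $f$ be proper.*

**(a)** *Let $x\in X$ and suppose that*
$$m=\inf_{y,z\in X}\{f(y)+nK(x,z)+nK(z,y)\}>-\infty .$$
*Then $G_n$ exists, is continuous, and is bounded above on bounded sets. Moreover $m\le f_n(x)\le f(x)$.*

**(b)** *Let $f\ge0$, $h\in X$ and $a,b\ge0$. If $D_hc\le a+bc$ on $X$, then $D_hG_n\le 2na+2bG_n$ on $X$.*

*Proof.* (a) By the definition of $m$, the continuous convex function
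$$z\mapsto m+nc(z)-nK(x,z)=m-nc(x)+n\|x+z\|^p$$
lies below $g_n$. So $G_n$ exists and lies above this function. Taking $z=x$ gives $f_n(x)\ge m$.

Taking $y=z$ in the definition of $g_n$ gives $G_n\le g_n\le f+nc$, so $f_n\le f$. Fixing instead one $y$ with $f(y)<\infty$ shows that $g_n$ is bounded above on bounded sets. The same then holds for $G_n$, which is therefore continuous.

(b) Part (a) applies, since $f\ge0$. We have $g_n\ge nc$, and
$$g_n-2nc=\inf_y\{f(y)+nc(y)-n\|\cdot+y\|^p\}$$
is concave. Hence $D_hg_n\le2nD_hc\le2na+2bg_n$. Since $G_n\le g_n$, it follows that the continuous convex function
$$z\mapsto\frac{G_n(z+h)+G_n(z-h)-2na}{2+2b}$$
lies below $g_n$. So it lies below $G_n$, which is the assertion. ∎

Testing an envelope against an average of its own displacements is a classical device; compare Bedford and Taylor [BT]. Here it is the extra term $2b$ in the denominator that removes the need to localize.

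If $f$ is bounded below, then $m\ge\inf f$. So Lemma 1(a) shows that $f_n$ is a difference of continuous convex functions and that $\inf f\le f_n\le f$. Adding a constant to $f$ adds the same constant to $f_n$. **In proving (i)–(iv) we therefore assume $\inf f=0$.**

## 3. Convergence and minimizers

**Lemma 2.** **(a)** *Suppose that $A\subset X$ is compact and the norm is locally uniformly convex, or that $A$ is bounded and the norm is uniformly convex. For every $\delta>0$ there is $\eta>0$ such that*
$$K(x,z)+K(z,y)\ge\eta\qquad\text{whenever }x\in A,\ \ y,z\in X,\ \ \|x-y\|\ge\delta .$$

**(b)** (Cf. [C1, Lemma 3.1].) *If the modulus of convexity has power type $p\ge2$, there is $\kappa>0$ with $K(x,y)\ge\kappa\|x-y\|^p$ for all $x,y$.*

*Proof.* Write $x=ru$ and $y=sv$ with $r,s\ge0$ and unit vectors $u,v$. Put $\mu=\min(r,s)$. The triangle inequality gives
$$\|x\pm y\|\le|r-s|+\mu\|u\pm v\|. \tag{1}$$
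With the plus sign, this says $r+s-\|x+y\|\ge\mu(2-\|u+v\|)$. Since $a^p-b^p\ge a^{p-1}(a-b)$ for $a\ge b\ge0$, we obtain
$$K(x,y)\ge k(r,s)+\mu^p(2-\|u+v\|), \tag{2}$$
where $k(r,s)=2^{p-1}(r^p+s^p)-(r+s)^p\ge0$.

(a) Suppose $K(x_j,y_j)\to0$, where $(x_j)$ is convergent in the first case and bounded in the second. We claim that $x_j-y_j\to0$.

The function $k$ is continuous, is positive for $r\ne s$, and tends to infinity as $s\to\infty$, uniformly for bounded $r$. So (2) gives $r_j-s_j\to0$. If the claim fails, then by (1) we have $\mu_j\|u_j-v_j\|\ge\varepsilon>0$ along a subsequence. On that subsequence $\mu_j\ge\varepsilon/2$, so (2) gives $\|u_j+v_j\|\to2$. The convexity hypothesis now gives $u_j-v_j\to0$. (In the first case $(u_j)$ converges, because $\lim x_j\ne0$.) As $(\mu_j)$ is bounded, this is a contradiction.

If (a) fails, there are $x_j\in A$ and $y_j,z_j\in X$ with $\|x_j-y_j\|\ge\delta$ and $K(x_j,z_j)+K(z_j,y_j)\to0$. In the first case we may assume that $(x_j)$ converges. Applying the claim to $(x_j,z_j)$ and then to $(z_j,y_j)$ gives $x_j-y_j\to0$, a contradiction.

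(b) For $p\ge2$,
$$(r+s)^p+|r-s|^p\le(2r^2+2s^2)^{p/2}\le2^{p-1}(r^p+s^p),$$
so $k(r,s)\ge|r-s|^p$. By (2) and (1),
$$K(x,y)\ge|r-s|^p+\gamma\mu^p\|u-v\|^p\ge2^{1-p}\gamma\|x-y\|^p. \qquad∎$$

**Proof of (i), (iii) and (iv).** Take $A,\delta,\eta$ as in Lemma 2(a). Split the infimum in Lemma 1(a) according to whether $\|y-x\|<\delta$. Since $f\ge0$ and $K\ge0$,
$$\min\Big\{\inf_{\|y-x\|<\delta}f(y),\ n\eta\Big\}\le f_n(x)\le f(x)\qquad(x\in A,\ n\ge1). \tag{3}$$

First take $A=\{x\}$. By lower semicontinuity, the infimum in (3) tends to $f(x)\in[0,\infty]$ as $\delta\to0$. Letting $n\to\infty$ and then $\delta\to0$ gives $f_n(x)\to f(x)$. If $f_n(x)=0$ for some $n$, that infimum vanishes for every $\delta$, so $f(x)=0$. Together with $0\le f_n\le f$, this proves (i).

Next let $A$ be compact and $f$ continuous, or let $A$ be bounded under the hypotheses of (iv). In both cases $f$ is bounded on $A$, and the infimum in (3) tends to $f(x)$ uniformly on $A$ as $\delta\to0$. So (3) gives $f_n\to f$ uniformly on $A$. ∎

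**Proof of (v).** Let $\varepsilon>0$. Choose $\delta>0$ such that $|f(x)-f(y)|\le\varepsilon$ whenever $\|x-y\|\le\delta$, and put $L=\varepsilon/\delta$. Subdividing the segment $[x,y]$ gives, for all $x,y,z$,
$$f(y)\ge f(x)-\varepsilon-L\|x-y\|\ge f(x)-\varepsilon-L\|x-z\|-L\|z-y\| .$$
By Lemma 2(b), the infimum in Lemma 1(a) therefore satisfies
$$m\ge f(x)-\varepsilon-2\sup_{t\ge0}(Lt-n\kappa t^p)\ge f(x)-\varepsilon-2L\Big(\frac{L}{n\kappa}\Big)^{1/(p-1)} .$$
So every $f_n$ is well defined, and $f-2\varepsilon\le f_n\le f$ on $X$ for large $n$. ∎

## 4. Smoothness

Put
$$\sigma(t)=\sup\{D_hc(x):\ \|x\|\le1,\ \|h\|\le t\}.$$
This function is finite, nonnegative and nondecreasing.

**Lemma 3.** *If the norm is uniformly smooth, then $\sigma(t)=o(t)$ as $t\to0$. If $\rho$ has power type $1+\alpha$, then $\sigma(t)=O(t^q)$ as $t\to0$, where $q=\min(p,1+\alpha)$.*

*Proof.* Let $r=\|x\|\le1$ and $\|h\|\le t\le1$. Constants $C$ depend only on $p$. If $r\le2t$, then $D_hc(x)\le(6t)^p$. If $r>2t$, Taylor's formula for $s\mapsto s^p$ on $[r/2,3r/2]$ gives
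$$\|x\pm h\|^p\le r^p+pr^{p-1}(\|x\pm h\|-r)+Cr^{p-2}t^2,$$
and $r^{p-2}t^2\le t^{\min(p,2)}$. Adding the inequalities for the two signs and combining both cases, we get
$$\sigma(t)\le Ct^{\min(p,2)}+C\sup_{t\le r\le1}r^p\rho(t/r).$$

Fix $\varepsilon\in(0,1)$. For $r\le\varepsilon$ we have $r^p\rho(t/r)\le\varepsilon^{p-1}t$, because $\rho(s)\le s$. For $\varepsilon\le r\le1$ we have $r^p\rho(t/r)\le\rho(t/\varepsilon)=o(t)$. As $\varepsilon$ is arbitrary, $\sigma(t)=o(t)$.

In the power type case, $\rho(s)\le Ms^q$ on $[0,1]$ for some $M$. Then $r^p\rho(t/r)\le Mr^{p-q}t^q\le Mt^q$, and also $t^{\min(p,2)}\le t^q$. ∎

**Lemma 4** (cf. [DGZ, Lemma V.3.5]). *Let $F:X\to\mathbb R$ be continuous and convex, and let $B\subset X$. Suppose $D_hF(x)\le\omega(t)$ whenever $x\in B$ and $\|h\|\le t$, where $\omega(t)=o(t)$ as $t\to0$. Then $F$ is Fréchet differentiable at every point of $B$, and*
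$$\|F'(y)-F'(x)\|\le\omega(2t)/t\qquad(x,y\in B,\ \ t=\|x-y\|>0).$$

*Proof.* If $\xi$ is a subgradient of $F$ at $x\in B$ and $\|h\|\le t$, then
$$0\le F(x+h)-F(x)-\xi(h)\le D_hF(x)\le\omega(t).$$
Hence $F'(x)=\xi$. Now let $\|h\|\le t=\|x-y\|$. The subgradient inequalities at $y$ and at $x$, followed by the bound just obtained, give
$$
\begin{aligned}
(F'(y)-F'(x))h&\le F(y+h)-F(y)-F'(x)h\\
&\le F(y+h)-F(x)-F'(x)(y+h-x)\le\omega(2t).
\end{aligned}
$$
Take the supremum over $h$. ∎

**Proof of (ii).** Let $\|h\|\le t$. By homogeneity, for every $R\ge\max(1,\|x\|)$,
$$D_hc(x)=R^pD_{h/R}\,c(x/R)\le R^p\sigma(t/R). \tag{4}$$
Take $R=\max(1,\|x\|)$, so that $R^p\le1+c(x)$. Then apply Lemma 1(b) with $a=b=\sigma(t)$. On all of $X$ we obtain
$$D_hc\le\sigma(t)(1+c),\qquad D_hG_n\le2\sigma(t)(n+G_n).$$

Both $c$ and $G_n$ are bounded above on any ball $B$. By Lemma 3, both satisfy the hypotheses of Lemma 4 with $\omega$ a constant multiple of $\sigma$. So $f_n=G_n-nc$ is differentiable, and
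$$\|f_n'(x)-f_n'(y)\|\le C_{B,n}\,\frac{\sigma(2\|x-y\|)}{\|x-y\|}\qquad(x\ne y\text{ in }B).$$
Lemma 3 now gives $f_n\in C_B^{1,u}$, and $f_n\in C_B^{1,q-1}$ in the power type case. If $p\ge1+\alpha$, then $q-1=\alpha$, as required.

If $p\le1+\alpha$, then $q=p$. Letting $R\to\infty$ in (4) gives $D_hc\le Ct^p$ on $X$ for every $t>0$, with $C$ independent of $t$. Lemma 1(b) with $b=0$ gives $D_hG_n\le2nCt^p$ on $X$. Lemma 4 with $B=X$ then gives $f_n\in C^{1,p-1}$. ∎

This completes the proof of the theorem.

**Remark.** Assertions (i) and (ii) also hold in the setting of (v) when $f$ is unbounded below. For (i), both $f$ and $f_n\le f$ are real-valued with infimum $-\infty$, so neither has a minimizer.

For (ii), fix $n$. The proof of (v) shows that $g_n\ge f+nc-C$ and $f\ge-C(1+\|\cdot\|)$ for some $C$. After adding a constant to $f$ we therefore have $g_n\ge nc/2$. The proof of Lemma 1(b) then works with $4b$ in place of $2b$, and the proof of (ii) changes only in its constants.
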